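\documentclass[reqno,oneside,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ri}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CQ}{{\mathcal Q}}
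\newcommand{\CR}{{\mathcal R}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\be}{{\bf e}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\spl}{{\rm sp}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{Wigner Moments and Growth of Sobolev Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Luo and Zhao classified the normal forms of reducible quadratic quantum Hamiltonians in every dimension, together with the growth rates of the Sobolev norms of their solutions. We give a short proof of these results (Theorems \ref{main1}--\ref{main4}).

For a normalized state, the square of the Wigner function is a probability density, and the classical flow transports it. Its moment of order $2s$ is equivalent to the square of the $\CH^s$-norm, by Plancherel's theorem and an identity between three midpoints. The upper and lower growth bounds then follow from one change of variables, for all real $s>0$ and all normal forms at once.
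\end{abstract}

\maketitle

\section{Introduction and main results}

We study the long-time behavior, in Sobolev spaces, of solutions to the quadratic Hamiltonian PDE
\begin{equation}\label{PDE}
\frac1{2\pi\ri}\partial_t\psi=H(t)\psi,\qquad H(t)=\CQ_{\CA(t)}+\CL_{\ell(t)}+c(t),\qquad x\in\R^n .
\end{equation}
Our conventions are those of Liang-Luo-Zhao \cite{LLZ}. Thus $D=\frac1{2\pi\ri}\nabla_x$, $X_j$ is multiplication by $x_j$, $Z$ is the column $(D_1,\dots,D_n,X_1,\dots,X_n)$, and
$$\CQ_\CA:=-\frac12\la Z,\CA\J_nZ\ra,\qquad \CL_\ell:=\la\ell,Z\ra,\qquad \J_n:=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$
The coefficients $\CA(t)\in\spl(n,\R)$, $\ell(t)\in\R^{2n}$ and $c(t)\in\R$ are bounded and continuous in $t\in\R$. The classical counterpart of Eq. \eqref{PDE} is the affine system
\begin{equation}\label{ODE}
z'=\CA(t)z+\ell(t),\qquad z\in\R^{2n}.
\end{equation}
We denote its flow from time $0$ to time $t$ by $\Phi_t$. For an affine map $Fz=Sz+b$ we set $\|F\|:=\|S\|+|b|$.

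\subsection{Reducibility and normal forms}

A quadratic quantum Hamiltonian can be made autonomous by first making its classical system autonomous. Bambusi-Gr\'ebert-Maspero-Robert \cite{BGMR} used this principle for quasi-periodic perturbations of the harmonic oscillator. In \cite{LLZ} it was combined with the Williamson-H\"ormander classification \cite{Wil,Hor} to list all the resulting {\it quantum normal forms} (QNFs).

\begin{Definition}
The system \eqref{ODE} is {\it reducible} if a change of variable
\begin{equation}\label{conj}
z=G_tw:=U(t)w+v(t),\qquad U\in C_b^1(\R,\Sp(n,\R)),\quad v\in C_b^1(\R,\R^{2n}),
\end{equation}
turns it into a system $w'=\CB w+l$ with constant $\CB\in\spl(n,\R)$ and $l\in\R^{2n}$.
\end{Definition}

Let $N_m$ be the $m\times m$ matrix with ones just above the diagonal and zeros elsewhere, and let $N=N_n$. Let $P$ be the $n\times n$ matrix that reverses the order of the coordinates, and let $E=\diag(0,\dots,0,1)$. A star denotes the transpose.

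\begin{Theorem}\label{main1}{\bf (Classification of QNFs, \cite[Theorem 1.1]{LLZ})}
If \eqref{ODE} is reducible, then \eqref{conj} can be chosen so that $(\CB,l)$ is one of the following pairs.
\begin{itemize}
\item[\bf QNF1] $\CB=\diag(K,-K^*)$ with $K=-\lambda I_n-N$, $\lambda>0$, and $l=0$.
\item[\bf QNF2] $n$ is even, $\CB=\diag(K,-K^*)$ and $l=0$, where
$$K=I_{n/2}\otimes A_2-N_{n/2}^*\otimes I_2,\qquad A_2=\begin{pmatrix}-\lambda_1&-\lambda_2\\ \lambda_2&-\lambda_1\end{pmatrix},\qquad\lambda_1,\lambda_2>0.$$
\item[\bf QNF3] $\CB=\gamma\begin{pmatrix}0&(\mu I_n-N)P\\-P(\mu I_n-N)&0\end{pmatrix}$ with $\gamma=\pm1$, $\mu>0$, and $l=0$.
\item[\bf QNF4] $\CB=\gamma\begin{pmatrix}-N^*&0\\(-1)^{n+1}E&N\end{pmatrix}$ with $\gamma=\pm1$, and $l=\iota_1\be_1$ with $\iota_1\in\R$.
\item[\bf QNF5] $n$ is odd, $\CB=\diag(-N^*,N)$, and $l=\iota_1\be_1+\iota_2\be_{2n}$ with $\iota_1,\iota_2\in\R$. If $n=1$, then $\iota_2=0$.
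\item[\bf QNF6] $(\CB,l)$ is a direct sum, indexed by $j\in\Lambda$, of pairs of types $k_j\in\{1,\dots,5\}$ and dimensions $m_j<n$.
\end{itemize}
Moreover, an $L^2$-unitary transformation $\psi(t)=\CU(t)\varphi(t)$ conjugates Eq. \eqref{PDE} to
\begin{equation}\label{reduced}
\frac1{2\pi\ri}\partial_t\varphi=\CR\varphi,\qquad\CR:=\CQ_\CB+\CL_l .
\end{equation}
On each space $\CH^s$ defined below, $\CU(t)$ and $\CU(t)^{-1}$ are bounded uniformly in $t$.
\end{Theorem}

\subsection{Growth rates (GRs) of Sobolev norms}

Let $\CT=2\pi(\la D,D\ra+\la X,X\ra)$ be the harmonic oscillator. For $s\geq0$, the Sobolev space $\CH^s$ is the domain of $\CT^{s/2}$, normed by
$$\|u\|_s^2:=\|\CT^{s/2}u\|_{L^2}^2+\|u\|_{L^2}^2 .$$
In dimension one, the rates $|t|^s$, $|t|^{2s}$ and $e^{\lambda s|t|}$ were obtained through reducibility in \cite{BGMR,LZZ,LuoLZ}. The full list in dimension $n$ is the central result of \cite{LLZ}.

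\begin{Theorem}\label{main2}{\bf (Classification of GRs, \cite[Theorem 1.2]{LLZ})}
Let \eqref{conj} reduce \eqref{ODE} to QNF$k$. Let $s>0$ and $\psi(0)\in\CH^s\setminus\{0\}$. Then the solution to Eq. \eqref{PDE} satisfies
$$C^{-1}g_k^{(n)}(s,t)\le\|\psi(t)\|_s\le Cg_k^{(n)}(s,t),\qquad|t|\ge1,$$
where $C$ depends only on $n$, $s$, $\psi(0)$, $\|U\|_{C_b^0}$ and $\|v\|_{C_b^0}$, and
\begin{itemize}
\item[\bf GR1] $g_1^{(n)}(s,t)=|t|^{(n-1)s}e^{\lambda s|t|}$,
\item[\bf GR2] $g_2^{(n)}(s,t)=|t|^{(\frac n2-1)s}e^{\lambda_1s|t|}$,
\item[\bf GR3] $g_3^{(n)}(s,t)=|t|^{(n-1)s}$,
\item[\bf GR4] $g_4^{(n)}(s,t)=|t|^{(2n-1)s}+|\iota_1|^s|t|^{2ns}$,
\item[\bf GR5] $g_5^{(n)}(s,t)=|t|^{(n-1)s}+(|\iota_1|+|\iota_2|)^s|t|^{ns}$,
\item[\bf GR6] $g_6^{(n)}(s,t)=\sum_{j\in\Lambda}g_{k_j}^{(m_j)}(s,t)$.
\end{itemize}
\end{Theorem}

The bounded entries of this list describe all the stable equations.

\begin{Theorem}\label{main3}{\bf (\cite[Theorem 1.3]{LLZ})}
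Suppose that \eqref{ODE} is reducible and that Eq. \eqref{PDE} has a non-zero solution which is bounded in $\CH^s$ for some $s>0$. Then the normal form is $\CR=\sum_{j=1}^nc_j(D_j^2+X_j^2)$ with $c_j\in\R$.
\end{Theorem}

A solution $z^{\rm opt}$ to \eqref{ODE} is called {\it optimal} if $\sup_t|z(t)|/(1+|z^{\rm opt}(t)|)<\infty$ for every solution $z$. In \cite[Theorem 1.4]{LLZ}, the growth of $\psi$ is compared with that of $z^{\rm opt}$ for reducible systems. Liang-Zhao \cite[Theorem 1.2]{LZ} later removed the reducibility assumption by proving \eqref{flowbound} below.

\begin{Theorem}\label{main4}{\bf (\cite{LLZ,LZ})}
Let $s>0$ and $\psi(0)\in\CH^s\setminus\{0\}$. Whether or not \eqref{ODE} is reducible, there is $C>1$, depending only on $n$, $s$ and $\psi(0)$, such that
\begin{equation}\label{flowbound}
C^{-1}\|\Phi_t\|^s\le\|\psi(t)\|_s\le C\|\Phi_t\|^s,\qquad t\in\R.
\end{equation}
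If $z^{\rm opt}$ is an optimal solution, then, with $C$ depending also on $z^{\rm opt}$ and the system,
\begin{equation}\label{optbound}
C^{-1}(1+|z^{\rm opt}(t)|)^s\le\|\psi(t)\|_s\le C(1+|z^{\rm opt}(t)|)^s,\qquad t\in\R.
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{LLZ}, \eqref{optbound} is written with $|z^{\rm opt}|$ in place of $1+|z^{\rm opt}|$. The two forms are equivalent wherever $|z^{\rm opt}|$ stays away from zero. By Theorems \ref{main2} and \ref{main4}, this covers large $|t|$ for every reducible system with an unbounded solution. If $|z^{\rm opt}|$ does not stay away from zero, the $1$ is needed: for the harmonic oscillator, the zero solution is optimal.
\end{Remark}

\subsection{Strategy of proof}

The proof in \cite{LLZ} rests on Sobolev bounds for metaplectic operators \cite[Proposition 3.2]{LLZ}. These are obtained by an inductive elimination that uses six families of elementary symplectic matrices. The reduction of the PDE is then done by differentiating the metaplectic and Schr\"odinger representations. QNF4 and QNF5 require explicit propagators and interpolation in $s$, and QNF6 has an argument of its own.

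The closest work to ours is \cite{LZ}. Its estimate \eqref{flowbound} makes those explicit propagators unnecessary, but its upper bound is taken from \cite[Proposition 3.2]{LLZ}. Its lower bound applies homogeneity and compactness to the function $(r,b)\mapsto\|\,|\la r,Z\ra-b|^su\|_{L^2}$. Continuity of this function comes from interpolation, and positivity from the absence of point spectrum.

We obtain both bounds from one formula. To a normalized $u$, with Wigner function $W_u$, we attach the probability measure $\nu_u=|W_u|^2dz$. The diagram
$$\begin{array}{ccc}
\psi(0)&\xrightarrow{\quad\text{Eq. \eqref{PDE}}\quad}&\psi(t)\\[1mm]
\big\downarrow&&\big\downarrow\\[1mm]
\nu_{\psi(0)}&\xrightarrow{\ \text{image under }\Phi_t\ }&\nu_{\psi(t)}
\end{array}$$
commutes, and $\|u\|_s^2$ is equivalent to a moment of $\nu_u$. Hence
\begin{equation}\label{formula}
\|\psi(t)\|_s^2\simeq\int_{\R^{2n}}(1+|\Phi_tz|)^{2s}\,d\nu_{\psi(0)}(z),
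\end{equation}
with constants that depend only on $n$ and $s$. Affine maps form a finite-dimensional space, so the integral is comparable to $\|\Phi_t\|^{2s}$. This is the compactness argument of \cite{LZ}, applied here to an ordinary integral. The growth rates are then read from Jordan blocks. The estimates use no metaplectic operator, no factorization of symplectic matrices and no interpolation.

The ingredients are classical. The transport of $W_u$ goes back to Wigner \cite{Wig} and Moyal \cite{Moy}. Dias-de Gosson-Prata \cite{DGP} use $|W_u|^2$ as a probability density in the study of uncertainty principles, and they recall the qualitative fact that $u\in\CH^s$ exactly when $W_u$ lies in the corresponding weighted $L^2$ space. The three-midpoint identity in Lemma \ref{moment} is borrowed from the theory of decoupling inequalities \cite{PM}. Our contribution is to combine them into a direct proof of \eqref{formula}.

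Beyond textbook facts, we quote three results, each of which is also quoted in \cite{LLZ}: an equivalent form of the $\CH^s$-norm, the well-posedness of Eq. \eqref{PDE}, and the classification of Hamiltonian matrices.

\subsection{Notations}

\begin{enumerate}
\item We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$ and $s$, and $a\simeq b$ if $a\lesssim b\lesssim a$. A subscript $u$ allows $C$ to depend on $u$.
\item Vectors carry the Euclidean norm and matrices the operator norm. The canonical basis of $\R^{2n}$ is $\be_1,\dots,\be_{2n}$. The class $C_b^k$ consists of $C^k$ maps that are bounded together with their derivatives up to order $k$, and $\|\cdot\|_{C_b^0}$ is the supremum norm.
\item $\Sp(n,\R)$ is the group of real $2n\times2n$ matrices with $S^*\J_nS=\J_n$. These satisfy $\det S=1$ and $\|S^{-1}\|=\|S\|\ge1$. Its Lie algebra $\spl(n,\R)$ consists of the $\CA$ for which $\CA\J_n$ is symmetric. These have trace zero.
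\item $\CG$ is the group of affine maps $Fz=Sz+b$ with $S\in\Sp(n,\R)$. It contains $\Phi_t$ and $G_t$. By the previous item, for $F,G\in\CG$,
\begin{equation}\label{affine}
1+|Fz|\le\|F\|(1+|z|),\qquad\|FG\|\le\|F\|\|G\|,\qquad\|F^{-1}\|\le\|F\|^2 .
\end{equation}
\item A direct sum refers to a partition $\{1,\dots,n\}=\bigcup_{j\in\Lambda}\CI_j$ with $\#\CI_j=m_j$. The $j$-th summand acts on the coordinates $(z_d,z_{n+d})_{d\in\CI_j}$.
\end{enumerate}

\subsection{Plan of the paper}

Section \ref{sec2} collects the preliminaries. Section \ref{sec3} proves the Sobolev bounds and Section \ref{sec4} the transport property. Theorem \ref{main1} is proved in Section \ref{sec5}, and Theorems \ref{main2}--\ref{main4} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Sobolev norm and propagator}

We set $\|u\|_s=\infty$ for $u\in L^2\setminus\CH^s$, and $\hat u(\xi)=\int e^{-2\pi\ri\la x,\xi\ra}u(x)\,dx$. For $s>0$ and $u\in L^2$, we have the standard equivalence (see \cite{YZ,FR})
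\begin{equation}\label{equiv}
\|u\|_s^2\simeq\|u\|_{L^2}^2+\int_{\R^n}|x|^{2s}|u(x)|^2dx+\int_{\R^n}|\xi|^{2s}|\hat u(\xi)|^2d\xi .
\end{equation}
The intersection of the spaces $\CH^s$ is the Schwartz space $\CS$, with its usual topology.

The operator $H(t)$ is symmetric. Both $H(t)$ and $[H(t),\CT]$ are polynomials of degree at most two in $Z$ with $C_b^0$ coefficients, so they are bounded continuous families of operators $\CH^{k+2}\to\CH^k$ for all $k\ge0$. Under these hypotheses, \cite[Theorem 1.2]{MR} gives a unique propagator $V(t)$ for Eq. \eqref{PDE}, with $\psi(t)=V(t)\psi(0)$. It is unitary on $L^2$, and $V(\cdot)u\in C^1(\R,\CS)$ for $u\in\CS$.

\subsection{Wigner function}

For $u_1,u_2\in L^2(\R^n)$ and $z=(p,q)\in\R^n\times\R^n$, let
\begin{equation}\label{wigner}
W(u_1,u_2)(z):=\int_{\R^n}e^{-2\pi\ri\la q,y\ra}\,u_1\Big(-p+\frac y2\Big)\,\overline{u_2\Big(-p-\frac y2\Big)}\,dy,\qquad W_u:=W(u,u).
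\end{equation}
This is the usual Wigner transform \cite[Chapter 1]{Fol} at position $-p$ and momentum $q$, a choice that matches \eqref{ODE}. It maps $\CS\times\CS$ continuously into $\CS(\R^{2n})$. The Cauchy-Schwarz inequality and Parseval's formula give, respectively,
\begin{equation}\label{basic}
|W(u_1,u_2)(z)|\le2^n\|u_1\|_{L^2}\|u_2\|_{L^2},\qquad W_{\hat u}(p,q)=W_u(q,-p).
\end{equation}

\begin{Definition}
A unitary operator $V$ on $L^2$ {\it lifts} $F\in\CG$ if $W_{Vu}\circ F=W_u$ for all $u\in L^2$.
\end{Definition}

If $V_1$ and $V_2$ lift $F_1$ and $F_2$, then $V_1V_2$ lifts $F_1F_2$ and $V_1^{-1}$ lifts $F_1^{-1}$.

\section{Bounds of Sobolev norms through Wigner moments}\label{sec3}

\begin{Lemma}\label{moment}
If $\|u\|_{L^2}=1$, then $\nu_u:=|W_u(z)|^2dz$ is a probability measure. For every $s>0$,
$$\int_{\R^{2n}}(1+|z|)^{2s}\,d\nu_u(z)\simeq\|u\|_s^2,$$
where the value $+\infty$ is allowed.
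\end{Lemma}

\begin{proof}
Let $f\ge0$ be measurable on $\R^n$. Apply Plancherel's theorem in $q$ to \eqref{wigner}, and then make the substitution $x=-p+y/2$, $x'=-p-y/2$, which preserves Lebesgue measure. This gives
$$\int_{\R^{2n}}f(-p)\,d\nu_u=\iint f\Big(\frac{x+x'}2\Big)|u(x)|^2|u(x')|^2\,dx\,dx'=\E f\Big(\frac{Y_1+Y_2}2\Big),$$
where $Y_1,Y_2,Y_3$ denote independent random vectors with density $|u|^2$. Taking $f=1$ shows that $\nu_u$ has mass one. Next,
$$\Big|\frac{Y_1+Y_2}2\Big|\le\max(|Y_1|,|Y_2|),\qquad Y_1=\frac{Y_1+Y_2}2+\frac{Y_1+Y_3}2-\frac{Y_2+Y_3}2,$$
and the three midpoints have the same law. Taking $f=|\cdot|^{2s}$, we deduce that
$$3^{-2s-1}\,\E|Y_1|^{2s}\le\int|p|^{2s}d\nu_u\le2\,\E|Y_1|^{2s}.$$
Thus $\int|p|^{2s}d\nu_u\simeq\int|x|^{2s}|u|^2dx$. By \eqref{basic}, the same statement for $\hat u$ reads $\int|q|^{2s}d\nu_u\simeq\int|\xi|^{2s}|\hat u|^2d\xi$. Since $(1+|z|)^{2s}\simeq1+|p|^{2s}+|q|^{2s}$, the lemma follows from \eqref{equiv}.
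\end{proof}

\begin{Proposition}\label{bounds}
Let $s>0$ and $u\in\CH^s\setminus\{0\}$. If $V$ lifts $F\in\CG$, then
$$\|F\|^s\lesssim_u\|Vu\|_s\lesssim\|F\|^s\|u\|_s .$$
\end{Proposition}

\begin{proof}
We may assume that $\|u\|_{L^2}=1$. Since $F$ preserves Lebesgue measure, Lemma \ref{moment} applied to $Vu$ gives
\begin{equation}\label{change}
\|Vu\|_s^2\simeq\int(1+|z|)^{2s}|W_u(F^{-1}z)|^2dz=\int(1+|Fz|)^{2s}\,d\nu_u(z).
\end{equation}
The upper bound follows from \eqref{affine} and Lemma \ref{moment}.

For the lower bound, consider $\Theta(L):=\int|Lz|^{2s}d\nu_u(z)$ on the finite-dimensional normed space of all affine maps $L:\R^{2n}\to\R^{2n}$. This function is homogeneous of degree $2s$. It is continuous by Lemma \ref{moment} and dominated convergence. It is positive for $L\ne0$, because the zero set of $L$ is Lebesgue-null and $\nu_u$ has a density. Hence $\Theta$ has a positive minimum $a_u$ on the unit sphere, and \eqref{change} yields $\|Vu\|_s^2\gtrsim\Theta(F)\ge a_u\|F\|^{2s}$.
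\end{proof}

\section{Classical-quantum correspondence}\label{sec4}

The next statement is the classical transport property of the Wigner function. We prove it in the present conventions.

\begin{Proposition}\label{transport}
For every $t\in\R$, the propagator $V(t)$ of Eq. \eqref{PDE} lifts the flow $\Phi_t$ of \eqref{ODE}.
\end{Proposition}

\begin{proof}
Put $\zeta:=\J_nz=(q,-p)$ and $\delta:=\frac1{4\pi\ri}\nabla_z$. For $u_1,u_2\in\CS$ and $1\le j\le2n$, differentiation under the integral and integration by parts in \eqref{wigner} give the Bopp shift identities
$$W(Z_ju_1,u_2)=(\zeta_j-\delta_j)W(u_1,u_2),\qquad W(u_1,Z_ju_2)=(\zeta_j+\delta_j)W(u_1,u_2).$$
Write $H=\frac12\la Z,MZ\ra+\la\ell,Z\ra+c$. Here $M=-\CA\J_n$ is real and symmetric, and $M\zeta=\CA z$. For $u\in\CS$ and $\psi(t)=V(t)u$, the function $W_{\psi(t)}(z)$ is $C^1$ in $(t,z)$, and
\begin{align*}
\frac1{2\pi\ri}\partial_tW_\psi&=W(H\psi,\psi)-W(\psi,H\psi)\\
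&=\Big(\tfrac12\la\zeta-\delta,M(\zeta-\delta)\ra-\tfrac12\la\zeta+\delta,M(\zeta+\delta)\ra-2\la\ell,\delta\ra\Big)W_\psi\\
&=-\big(\la\CA z,\delta\ra+\la\delta,\CA z\ra+2\la\ell,\delta\ra\big)W_\psi .
\end{align*}
The operators $\la\delta,\CA z\ra$ and $\la\CA z,\delta\ra$ coincide because ${\rm tr}\,\CA=0$. Therefore
$$\partial_tW_\psi+\la\CA(t)z+\ell(t),\nabla_zW_\psi\ra=0,$$
so $W_{\psi(t)}(\Phi_tz)$ does not depend on $t$. This proves $W_{V(t)u}\circ\Phi_t=W_u$ for $u\in\CS$. The first inequality in \eqref{basic} extends it to $u\in L^2$ by density.
\end{proof}

Together with \eqref{change}, this proves \eqref{formula}. The following consequence is needed only to construct $\CU(t)$.

\begin{Corollary}\label{lifts}
Every $F\in\CG$ has a lift.
\end{Corollary}

\begin{proof}
Since $\Sp(n,\R)$ is a connected Lie group, $F$ is a product of a translation and finitely many exponentials $e^\CB$ with $\CB\in\spl(n,\R)$. Each factor is the time-one flow of a constant system, $z'=b$ or $z'=\CB z$, and so has a lift by Proposition \ref{transport}.
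\end{proof}

\section{Quantum normal forms -- Proof of Theorem \ref{main1}}\label{sec5}

We quote the classification of Hamiltonian matrices, with the representatives chosen in \cite{LLZ}.

\begin{Theorem}\label{WH}(Williamson \cite{Wil}, H\"ormander \cite[Theorem 3.1]{Hor})
Every matrix in $\spl(n,\R)$ is conjugate, by an element of $\Sp(n,\R)$, to a direct sum of one or more of the matrices $\CB$ listed in QNF1--QNF5.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
{\it The classical system.} Composing \eqref{conj} with a fixed element of $\CG$ keeps it in $C_b^1$. By Theorem \ref{WH}, we may therefore take $\CB$ to be a direct sum of listed matrices, and normalize $l$ on each summand separately.

A translation by $a$ replaces $l$ by $l+\CB a$, so any vector in the range of $\CB$ can be removed from $l$. In types 1--3, $\CB$ is invertible and we reach $l=0$. In types 4 and 5, $\CB$ acts on the basis, up to signs, by
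\begin{equation}\label{chains}
\begin{array}{ll}
\text{type 4:}&\be_1\to\cdots\to\be_n\to\be_{2n}\to\cdots\to\be_{n+1}\to0,\\[1mm]
\text{type 5:}&\be_1\to\cdots\to\be_n\to0,\qquad\be_{2n}\to\cdots\to\be_{n+1}\to0.
\end{array}
\end{equation}
Its range contains every basis vector except the heads of these chains. We thus reach $l=\iota_1\be_1$ and $l=\iota_1\be_1+\iota_2\be_{2n}$, respectively. In type 5 with $n=1$ we have $\CB=0$, and a rotation of the plane makes $\iota_2=0$.

{\it The quantum equation.} Let $\Psi_t$ be the flow of $w'=\CB w+l$. The conjugation \eqref{conj} means that
\begin{equation}\label{flows}
\Phi_tG_0=G_t\Psi_t .
\end{equation}
Let $V_\CR(t)$ be the propagator of Eq. \eqref{reduced}. Choose a lift $V_0$ of $G_0$ by Corollary \ref{lifts}, and put
$$\CU(t):=V(t)V_0V_\CR(t)^{-1}.$$
This operator is unitary. Since $\CU(t)V_\CR(t)=V(t)V_0$, it maps the solutions to Eq. \eqref{reduced} bijectively onto those to Eq. \eqref{PDE}. By Proposition \ref{transport} and \eqref{flows}, it lifts $\Phi_tG_0\Psi_t^{-1}=G_t$. Finally, \eqref{affine} gives
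\begin{equation}\label{kappa}
\|G_t\|\le\kappa,\qquad\|G_t^{-1}\|\le\kappa^2,\qquad\kappa:=\|U\|_{C_b^0}+\|v\|_{C_b^0}.
\end{equation}
Hence Proposition \ref{bounds} bounds $\CU(t)$ and $\CU(t)^{-1}$ on $\CH^s$, uniformly in $t$.
\end{proof}

\begin{Remark}
Up to a scalar of modulus one, $\CU(t)$ is the transformation $\rho(v(t))\CM(U(t))$ of \cite{LLZ}, where $\rho$ and $\CM$ are the Schr\"odinger and metaplectic representations. Indeed, $\rho(b)=e^{2\pi\ri\CL_b}$ and $\CM(e^\CB)=\pm e^{2\pi\ri\CQ_\CB}$ by \cite[Theorem 4.45]{Fol}, so that transformation also lifts $G_t$. Lifts are unique up to a scalar: $W_u$ determines $u(x)\overline{u(x')}$, so a lift of the identity has every non-zero vector as an eigenvector.
\end{Remark}

\section{Growth rates -- Proof of Theorems \ref{main2}--\ref{main4}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main4}]
Propositions \ref{bounds} and \ref{transport} give \eqref{flowbound}. By \eqref{affine},
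$$1+|z^{\rm opt}(t)|\le\|\Phi_t\|\,(1+|z^{\rm opt}(0)|).$$
Conversely, $\|\Phi_t\|\lesssim|\Phi_t0|+\sum_{j=1}^{2n}|\Phi_t\be_j|$. By optimality, each of these $2n+1$ solutions is bounded by a constant times $1+|z^{\rm opt}(t)|$. So \eqref{optbound} follows from \eqref{flowbound}.
\end{proof}

It remains to measure the flows of the normal forms,
$$\Psi_tw=e^{t\CB}w+\int_0^te^{\tau\CB}l\,d\tau .$$

\begin{Lemma}\label{jordan}
For QNF$k$ and $|t|\ge1$, we have $\|\Psi_t\|^s\simeq g_k^{(n)}(s,t)$.
\end{Lemma}

\begin{proof}
The non-zero entries of $e^{\tau N_m}$ are $\tau^j/j!$ with $0\le j<m$. Hence, for $m\le 2n$,
\begin{equation}\label{block}
\|e^{\tau N_m}\|=\|e^{\tau N_m^*}\|\simeq|\tau|^{m-1},\qquad\tau\in\C,\quad|\tau|\ge1.
\end{equation}

For $k=1,2$, we have $\|\Psi_t\|=\max(\|e^{tK}\|,\|e^{-tK}\|)$. If $k=1$, then $e^{tK}=e^{-\lambda t}e^{-tN}$. If $k=2$, then $e^{tK}=e^{-tN_{n/2}^*}\otimes e^{tA_2}$, where $e^{tA_2}$ is $e^{-\lambda_1t}$ times a rotation. So \eqref{block} gives GR1 and GR2.

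For $k=3$, the orthogonal matrix $\diag(I_n,P)$ conjugates $\CB$ to $\gamma\J_1\otimes(\mu I_n-N)$, and $\J_1$ is unitarily equivalent to $\diag(\ri,-\ri)$. Thus
$$\|\Psi_t\|=\max_\pm\|e^{\pm\ri t(\mu I_n-N)}\|\simeq|t|^{n-1}.$$

For $k=4,5$, let $m$ be the length of the chains \eqref{chains}, namely $2n$ and $n$ respectively. A signed permutation of the basis turns $\CB$ into $N_m$ or $\diag(N_m,N_m)$, so $\|e^{t\CB}\|\simeq|t|^{m-1}$. The vectors $l,\CB l,\dots,\CB^{m-1}l$ are mutually orthogonal and have length $|l|$. Therefore
$$\Big|\int_0^te^{\tau\CB}l\,d\tau\Big|=\Big|\sum_{j=1}^m\frac{t^j}{j!}\CB^{j-1}l\Big|\simeq|l|\,|t|^m .$$
Hence $\|\Psi_t\|\simeq|t|^{m-1}+|l|\,|t|^m$, which gives GR4 and GR5.

For $k=6$, $\Psi_t$ is the direct sum of the flows of the summands, and its norm is equivalent to the sum of their norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{flows}, \eqref{kappa} and \eqref{affine},
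$$\kappa^{-3}\|\Psi_t\|\le\|\Phi_t\|\le\kappa^3\|\Psi_t\|.$$
The theorem now follows from \eqref{flowbound} and Lemma \ref{jordan}, with a constant that depends only on $n$, $s$, $\psi(0)$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{main2}, every summand of the normal form has a bounded growth rate. Among GR1--GR5, this leaves type 3 in dimension one, and type 5 in dimension one with $l=0$. The corresponding operators are $\frac{\gamma\mu}2(D_j^2+X_j^2)$ and $0$.
\end{proof}

\end{document}
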